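\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}

\begin{document}
\baselineskip=15.5pt

\title[Indecomposable bundles of large rank]{Indecomposable vector bundles of large rank
on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Grothendieck, every holomorphic vector bundle on $\CP^1$ is a direct sum of
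line bundles. This property is known to characterize $\CP^1$ among projective manifolds. We
prove that it characterizes $\CP^1$ among all compact connected complex manifolds of positive
dimension. In fact, every other such manifold carries indecomposable holomorphic vector
bundles of arbitrarily large rank. For a simply connected manifold other than $\CP^1$,
splitting already fails for the tangent bundle or for a bundle of rank two. We also determine
the compact complex orbifolds whose indecomposable bundles have bounded rank.
\end{abstract}

\maketitle

\section{Introduction}

Call a holomorphic vector bundle \emph{totally decomposable} if it is a direct sum of
holomorphic line bundles. Grothendieck proved that all holomorphic vector bundles on $\CP^1$
are totally decomposable, and he suggested that no other projective manifold of positive
dimension has this property \cite{Gr}.

For projective manifolds much more is now known. A curve of positive genus has indecomposable
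bundles of every rank (see \cite{At2} for genus one), and a projective manifold of higher
dimension has stable bundles of every large rank \cite{Ma}. Drozd and Greuel divided the
projective curves into finite, tame and wild types according to their vector bundles \cite{DG}.

The question makes sense for any compact complex manifold, but the usual constructions of
vector bundles are then unavailable. There may be no divisors and no nontrivial line bundles.
There may also be no stable bundles of rank greater than one, as happens on a general complex
torus of dimension at least three \cite{Ve}.

Simply connected homogeneous manifolds were considered in \cite{Is}. Many indecomposable
bundles on non-algebraic surfaces are constructed in \cite{EF} and \cite{BL}, and irreducible
bundles of every rank on Hopf surfaces are studied in \cite{BG}. The closest result we know for
arbitrary compact complex manifolds is due to Winkelmann, who showed that there is always a
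\emph{nontrivial} holomorphic vector bundle \cite{Wi}.

We answer the question for all compact complex manifolds (see Corollary \ref{cor-main}).

\begin{theorem}\label{thmA}
Let $M$ be a compact connected complex manifold of positive dimension which is not
biholomorphic to $\CP^1$. Then $M$ carries indecomposable holomorphic vector bundles of
arbitrarily large rank. In particular, some holomorphic vector bundle on $M$ is not a direct
sum of line bundles.
\end{theorem}

When $M$ is simply connected the conclusion can be made effective (see Corollary
\ref{cor-eff}).

\begin{theorem}\label{thmB}
Let $M$ be a compact connected complex manifold of dimension $n\geq 2$ with no nontrivial
connected finite \'etale covering. Then either $TM$ or some holomorphic vector bundle of rank
two is not totally decomposable. There is an indecomposable bundle $E$ on $M$ with
$2\leq{\rm rank}(E)\leq n$, and for every $j\geq 1$ the bundle $E^{\otimes j}$ has an
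indecomposable direct summand of rank at least $j+1$.
\end{theorem}

For compact complex orbifolds, the exceptions to Theorem \ref{thmA} are exactly the orbifold
curves of positive Euler characteristic (Theorem \ref{thm-orb}).

The proofs use no special Hermitian metric and no notion of stability. The main step is to show
that splitting forces $M$ to be algebraic. Suppose that $M$ has no nontrivial connected finite
\'etale covering and that $H^1(M,\cO_M)=0$. We prove that $M$ is a toric variety if the Atiyah
bundle of its universal torsor is totally decomposable. For algebraic varieties, criteria of
this kind are due to Jaczewski \cite{Ja} and to K\c{e}dzierski and Wi\'sniewski \cite{KW}, and
our use of Euler's identity on the Cox ring is in the spirit of their work. Two other known
techniques are needed in the analytic setting. The first compares the vanishing of a product of
sections with the vanishing that a fixed bundle allows. It is applied at a single point in
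\cite[Lemma 3.1]{Bi}, and Lemma \ref{lem-bound} is a global version of it. The second is the
continuation of local Killing fields, which goes back to Nomizu \cite{No} and Gromov \cite{Gm};
see \cite{DM} for its use on compact complex manifolds.

\section{Decompositions of holomorphic bundles}

Until Section \ref{sec-orb}, $M$ is a compact connected complex manifold of dimension
$n\geq 1$. Bundles, sections and homomorphisms are holomorphic, and coverings are connected.

\subsection{Extensions of line bundles}

A nonzero vector bundle is \emph{indecomposable} if it is not the direct sum of two nonzero
bundles. By the Krull--Schmidt theorem \cite[Theorem 3]{At1}, every bundle on $M$ is a direct
sum of indecomposable bundles, and these are unique up to order and isomorphism. In particular,
a direct summand of a totally decomposable bundle is totally decomposable.

\begin{definition}
A vector bundle on $M$ is \emph{virtually totally decomposable} if its pullback to some finite
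\'etale covering of $M$ is totally decomposable.
\end{definition}

A line bundle is \emph{effective} if it has a nonzero section. A nonzero section of a line
bundle $L$ has a zero if and only if $L$ is nontrivial. Hence a tensor product of nontrivial
effective line bundles is nontrivial, and its dual has no nonzero section.

\begin{lemma}\label{lem-ext}
Let $L$ be a line bundle, let $\alpha\in H^1(M,L^*)$ be nonzero, and let
$$
0\longrightarrow \cO_M\longrightarrow E\longrightarrow L\longrightarrow 0
$$
be the corresponding extension. Assume that $E$ is totally decomposable. Then
$L\cong A_1\otimes A_2$, where $A_1$ and $A_2$ are nontrivial line bundles with nonzero sections
$s_1$ and $s_2$ that have no common zero and satisfy $s_1\alpha=0$ and $s_2\alpha=0$. In
particular, $L$ is nontrivial and effective.
\end{lemma}

\begin{proof}
Write $E=A_1\oplus A_2$, and let $(s_1,s_2)$ be the inclusion of $\cO_M$. The sections $s_i$
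have no common zero, and $L\cong\det E=A_1\otimes A_2$. If $s_i$ had no zero, the projection
$E\to A_i\cong\cO_M$ would split the extension. So both sections have zeros, and therefore
neither vanishes identically. The pushout of the extension along $\cO_M\to E$ splits, which
says that $s_1\alpha=0$ and $s_2\alpha=0$.
\end{proof}

\begin{corollary}\label{cor-h1}
If all bundles of rank two on $M$ are virtually totally decomposable, then $H^1(M,\cO_M)=0$ and
$b_1(M)=0$.
\end{corollary}

\begin{proof}
Take $\alpha\in H^1(M,\cO_M)$. By Lemma \ref{lem-ext}, applied to the trivial line bundle,
$\alpha$ pulls back to zero on a finite \'etale covering. Taking the trace gives $\alpha=0$.
The exponential sequence embeds $H^1(M,\Z)$ in $H^1(M,\cO_M)$.
\end{proof}

\subsection{Summands of tensor powers}

The next proposition follows from the known properties of minimal reductive reductions of a
principal bundle; see \cite{Bo}, and \cite{BO} for the analytic case. We include a proof. It
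uses the following consequence of Luna's slice theorem \cite[Ch.~III]{Lu}. Let $G$ be a complex
reductive group, possibly disconnected, acting linearly on a vector space $V$, and let $Z$ be a
fiber of $V\to V/\!\!/G$. Then $Z$ contains a unique closed orbit $G/H$, the group $H$ is
reductive, and there is a $G$--equivariant morphism $Z\to G/H$.

\begin{proposition}\label{prop-tensor}
If a vector bundle $E$ on $M$ is not virtually totally decomposable, then $E^{\otimes j}$ has
an indecomposable direct summand of rank at least $j+1$ for every $j\geq 1$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $E$. Among the reductive algebraic subgroups of ${\rm GL}(r,\C)$ to which
the structure group of $E$ reduces holomorphically, choose a minimal one $G$. Let $Q$ be a
corresponding principal $G$--bundle.

We claim that the bundle $Q(W)$ associated to an irreducible $G$--module $W$ is
indecomposable. An idempotent endomorphism $e$ of $Q(W)$ is an equivariant holomorphic map
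$Q\to{\rm End}(W)$. Invariant polynomials pull back to holomorphic functions on $M$, which are
constant. So the image lies in one fiber $Z$ of the quotient map. The composite
$Q\to Z\to G/H$ reduces $Q$ to $H$, whence $H=G$. The closed orbit in $Z$ is thus a fixed point,
which is a scalar by Schur's lemma. This scalar lies in the closure of every orbit in $Z$, so it
is an idempotent with the same trace as $e$. Hence $e$ is $0$ or $1$, proving the claim.

If the identity component $G^0$ were a torus, $E$ would become totally decomposable on a
connected component of $Q/G^0$. So there is a nontrivial homomorphism ${\rm SL}(2,\C)\to G$.
Then $(\C^r)^{\otimes j}$ contains an irreducible ${\rm SL}(2,\C)$--module of dimension at least
$j+1$. Consequently, it has an irreducible $G$--summand $W$ of at least that dimension, and
$Q(W)$ is a direct summand of $E^{\otimes j}$.
\end{proof}

\subsection{Products of sections}

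\begin{lemma}\label{lem-bound}
For every line bundle $L$ on $M$ there is an integer $N$ with the following property. If a
nonzero section of $L$ is a product of $k$ sections of nontrivial line bundles, then $k\leq N$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere for a norm on the finite dimensional space $H^0(M,L)$. Take
$(x,s)\in M\times\Sigma$. Trivialize $L$ near $x$, and choose coordinates
$(z,w)\in\C^{n-1}\times\C$ centered at $x$ such that $s(0,w)$ is not identically zero. Choose a
small $r>0$ such that $s(0,w)\neq 0$ for $|w|=r$. Let $d$ be the number of zeros of $s(0,w)$ in
$|w|<r$, counted with multiplicity. By Rouch\'e's theorem, there are a ball
$\Delta\subset\C^{n-1}$ about $0$ and a neighborhood $W$ of $s$ in $\Sigma$ such that, for all
$u\in W$ and $z\in\Delta$, the function $u(z,\cdot)$ has no zero on $|w|=r$ and has $d$ zeros in
$|w|<r$.

Suppose that $u=u_1\cdots u_k\in W$. By the argument principle, the number of zeros of
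$u_i(z,\cdot)$ in $|w|<r$ is independent of $z\in\Delta$. So at most $d$ of the factors have a
zero in $V=\Delta\times\{|w|<r\}$.

Cover the compact space $M\times\Sigma$ by finitely many such sets $V\times W$, and let $N$ be
the sum of the corresponding integers $d$. Every section of a nontrivial line bundle has a zero,
so $N$ has the required property.
\end{proof}

For a nontrivial effective line bundle $L$, let $\ell(L)\geq 1$ be the largest $k$ that occurs
in Lemma \ref{lem-bound}. For two such line bundles,
\begin{equation}\label{e-ell}
\ell(L\otimes L')\,\geq\,\ell(L)+\ell(L')\, .
\end{equation}

\section{Vector fields on the universal torsor}\label{sec-torsor}

In this section we assume that $M$ has no nontrivial finite \'etale covering and that
$H^1(M,\cO_M)=0$. A finitely generated linear group is residually finite \cite{Ml}, so every
finite dimensional complex representation of $\pi_1(M)$ is trivial.

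\subsection{The Cox ring}

We have $H_1(M,\Z)=0$, so $H^2(M,\Z)$ is torsionfree. The first Chern class embeds
${\rm Pic}(M)$ in this group. Choose a basis $L_1,\ldots,L_\rho$ of ${\rm Pic}(M)$, where
$\rho=0$ is allowed. For $\lambda\in\Z^\rho$ put
$L^\lambda=\bigotimes_a L_a^{\otimes\lambda_a}$. The \emph{universal torsor}
$$
p\,:\,P\,\longrightarrow\, M
$$
is the fiber product of the complements of the zero sections in the $L_a^*$. It is a connected
principal bundle for $\T=(\C^*)^\rho$, of dimension $m=n+\rho$.

For a vector bundle $E$ on $M$ put
$$
\Gamma(E)\,=\,\bigoplus_{\lambda\in\Z^\rho}H^0(M,E\otimes L^\lambda)\,\subset\, H^0(P,p^*E)\, .
$$
The \emph{Cox ring} is the graded integral domain $R=\Gamma(\cO_M)$. Its component $R_\lambda$
consists of the holomorphic functions on $P$ with $f(tz)=t^\lambda f(z)$ for $t\in\T$. We have
$R_0=\C$, and $\fm=\bigoplus_{\lambda\neq 0}R_\lambda$ is an ideal. If $E$ is totally
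decomposable, then $\Gamma(E)$ is a free $R$--module with a homogeneous basis that is a frame of
$p^*E$.

\begin{lemma}\label{lem-nak}
Homogeneous elements of $\fm$ that span $\fm/\fm^2$ generate the algebra $R$. A finitely
generated graded $R$--module $F$ with $F=\fm F$ is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-bound}, for each $\lambda$ we have $R_\lambda\cap\fm^k=0$ when $k$ is large.
The graded subalgebra $R'$ generated by the given elements satisfies $R=R'+\fm^k$ for all $k$.
Similarly, $F=\fm^kF$ for all $k$. Both assertions follow by considering one degree at a time.
\end{proof}

The Atiyah bundle $\cA=(TP)/\T$ fits in an exact sequence
\begin{equation}\label{e-at}
0\longrightarrow\cO_M^{\oplus\rho}\longrightarrow\cA\longrightarrow TM\longrightarrow 0\, .
\end{equation}
The module $\cD=\Gamma(\cA)$ is spanned by the vector fields on $P$ that are eigenvectors for
$\T$. It is a Lie algebra, and it acts on $R$ by derivations. The fundamental vector fields
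$\epsilon_1,\ldots,\epsilon_\rho\in H^0(M,\cA)$ of the action of $\T$ satisfy Euler's identity
\begin{equation}\label{e-euler}
\epsilon_a(f)\,=\,\lambda_a f\, ,\qquad f\in R_\lambda\, .
\end{equation}
For $f\in R_\lambda$, the differential $df$ is an element of degree $\lambda$ in
$\Gamma(\cA^*)$. For $z\in P$ define
$$
S_z\,=\,\{(df)_z\,\mid\, f\in R\}\,\subset\, T^*_zP\, .
$$

\subsection{Invariant one-forms}

Let $\omega$ be a $\T$--invariant holomorphic one-form on $P$, that is, a section of $\cA^*$.
The functions $c_a=\omega(\epsilon_a)$ descend to $M$, so they are constant.

\begin{lemma}\label{lem-closed}
If $d\omega=0$, then $\omega=0$.
\end{lemma}

\begin{proof}
Let $(\beta_1,\ldots,\beta_\rho)$ be a $C^\infty$ connection form on $P$ of type $(1,0)$, so that
$\beta_a(\epsilon_b)=\delta_{ab}$. The form $\omega-\sum c_a\beta_a$ descends to $M$. Taking its
exterior derivative gives $\sum c_a\,c_1(L_a)=0$ in $H^2(M,\C)$. The Chern classes of the $L_a$
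are linearly independent, so all the coefficients vanish. Thus $\omega$ descends to a closed
holomorphic one-form on $M$. As $b_1(M)=0$, this form is the differential of a holomorphic
function, and hence it is zero.
\end{proof}

\begin{lemma}\label{lem-forms}
If $\omega_z\in S_z$ for every $z\in P$, then $\omega=0$.
\end{lemma}

\begin{proof}
Choose nonzero homogeneous elements $f_1,\ldots,f_r\in R$ whose degrees form a basis of the
$\mathbb Q$--span of $\{\lambda\mid R_\lambda\neq 0\}$. By the hypothesis and \eqref{e-euler},
the vector $(c_a)\in\C^\rho$ is equal to $\sum_j\gamma_j\deg f_j$ for some $\gamma_j\in\C$. So
$$
\eta\,=\,\omega-\sum_{j=1}^r\gamma_j\frac{df_j}{f_j}
$$
descends to a meromorphic one-form on $M$. The form $d\eta$ is holomorphic, because it pulls
back to $d\omega$.

Take an algebraic reduction of $M$ \cite[\S~3]{Ue}. It consists of a smooth proper modification
$Y\to M$ and a surjective holomorphic map $\varphi:Y\to B$ to a projective manifold, which
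identifies the fields of meromorphic functions $\C(B)$ and $\C(M)$. Let $u_1,\ldots,u_b$ be a
transcendence basis of this field. The forms $du_i$ are linearly independent at a general point.

If $f\in R$ is nonzero and homogeneous, then a positive power of $f$ is the product of a Laurent
monomial in the $f_j$ and an element of $\C(M)$. So $df$ is a combination, with meromorphic
coefficients, of the $du_i$ and the $df_j/f_j$. Since $R$ has a countable basis, it follows that
outside countably many hypersurfaces of $P$ the value of $\eta$ lies in the span of the values of
these forms. Evaluation on the $\epsilon_a$ shows that the $df_j/f_j$ do not occur. Hence
$\eta\wedge du_1\wedge\cdots\wedge du_b=0$, and Cramer's rule gives $\eta=\sum g_i\,du_i$ with
$g_i\in\C(M)$. In other words, $\eta$ is the pullback of a rational one-form $\eta_B$ on $B$.

We next show that $\sigma=d\eta_B$ is holomorphic. Suppose that it has a pole along a prime
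divisor $D$. By Sard's theorem, over a general point of $D$ there is a smooth point of the
reduced hypersurface $\varphi^{-1}(D)$ at which its map to $D$ is a submersion. In suitable
coordinates at these points, $D=\{w_1=0\}$ and $\varphi$ is given by
$(w_1,\ldots,w_b)=(z_1^e,z_2,\ldots,z_b)$ with $e\geq 1$. A coefficient of $\sigma$ with a pole
of order $k\geq 1$ then gives a coefficient of $\varphi^*\sigma$ with a pole of order at least
$ek-(e-1)\geq 1$. This is impossible, because $d\eta$ is holomorphic.

The holomorphic two-form $\sigma$ is exact on the complement of a divisor in $B$. So its
cohomology class is a linear combination of classes of prime divisors, which are of type
$(1,1)$. The Hodge decomposition of $B$ gives $\sigma=0$. Therefore $d\omega=0$, and Lemma
\ref{lem-closed} applies.
\end{proof}

\subsection{A flat connection}

For the rest of this section, assume that $\cA$ is totally decomposable. Fix a homogeneous basis
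$X_1,\ldots,X_m$ of the $R$--module $\cD$ that is a frame of $TP$. Let
$\theta_1,\ldots,\theta_m$ be the dual basis of $\Gamma(\cA^*)$.

\begin{lemma}\label{lem-rank}
The dimension of $S_z$ is independent of $z\in P$.
\end{lemma}

\begin{proof}
Let $r$ be the largest of these dimensions; we may assume that $r>0$. Let $J\subset R$ be the
linear span of the functions
$$
(df_1\wedge\cdots\wedge df_r)(Y_1,\ldots,Y_r)\, ,\qquad f_i\in R\, ,\quad Y_i\in\cD\, .
$$
The common zeros of $J$ are the points where $\dim S_z<r$. The Lie derivative along $X\in\cD$
sends $df_i$ to $d(Xf_i)$ and $Y_i$ to $[X,Y_i]$, so $X(J)\subset J$. Since $\cD$ contains a
frame of $TP$, at a common zero of $J$ every element of $J$ vanishes to infinite order. As $P$ is
connected and $J\neq 0$, there is no common zero.
\end{proof}

The spaces $S_z$ therefore form a $\T$--invariant subbundle of $T^*P$, which descends to a
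subbundle $\cS\subset\cA^*$. Let $\cK\subset\cA$ be its annihilator, and put $\fk=H^0(M,\cK)$.
A local vector field $v$ on $P$ is a section of $p^*\cK$ if and only if $v(f)=0$ for all
$f\in R$.

\begin{proposition}\label{prop-flat}
The vector bundle $\cK$ is trivial, and $[\cD,\fk]=0$.
\end{proposition}

\begin{proof}
Let $v$ be a local section of $p^*\cK$. For $X\in\cD$ and $f\in R$ we have
$[X,v](f)=X(vf)-v(Xf)=0$. So the formula
$$
\nabla_{\sum g_iX_i}\,v\,=\,\sum_i g_i\,[X_i,v]\, ,
$$
where the $g_i$ are local holomorphic functions, defines a holomorphic connection on $p^*\cK$.
If all the $g_i$ lie in $R$, then $v(g_i)=0$. Hence
\begin{equation}\label{e-conn}
\nabla_Xv\,=\,[X,v]\qquad\text{for all }X\in\cD\, .
\end{equation}
Since $[X_i,X_j]\in\cD$, the Jacobi identity shows that $\nabla$ is flat.

The connection is determined by \eqref{e-conn}, so it is $\T$--invariant. Also,
$\nabla_{\epsilon_a}v=0$ whenever $v$ is $\T$--invariant. Thus $\nabla$ descends to a flat
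holomorphic connection on $\cK$. Its monodromy is trivial, so $\cK$ has a global frame of flat
sections. As $M$ is compact, this frame is a basis of $\fk$. Now \eqref{e-conn} gives
$[\cD,\fk]=0$.
\end{proof}

\begin{theorem}\label{thm-euler}
Assume that $M$ has no nontrivial finite \'etale covering, that $H^1(M,\cO_M)=0$, and that $\cA$
is totally decomposable. Then
$$
\dim\fm/\fm^2\,=\,m\,=\,n+\rho\, .
$$
If $y_1,\ldots,y_m\in\fm$ are homogeneous elements, of degrees $\mu_1,\ldots,\mu_m$, that give a
basis of $\fm/\fm^2$, then $dy_1,\ldots,dy_m$ is a frame of $T^*P$. In particular,
$\cA\cong\bigoplus_jL^{\mu_j}$ and $H^0(M,\cA^*)=0$.
\end{theorem}

\begin{proof}
Number the basis of $\cD$ so that its members of degree zero are $X_1,\ldots,X_q$. For
$v\in H^0(M,\cA)$, the function $\theta_i(v)$ is constant if $i\leq q$, and it lies in $\fm$ if
$i>q$. The linear map
$$
\fk\,\longrightarrow\,\C^q\, ,\qquad v\,\longmapsto\,(\theta_1(v),\ldots,\theta_q(v))
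$$
is surjective. Indeed, otherwise a nonzero constant combination of $\theta_1,\ldots,\theta_q$
would annihilate $\fk$. By Proposition \ref{prop-flat} it would be a section of $\cS$, contrary
to Lemma \ref{lem-forms}.

Hence for each $a$ there is $v_a\in\fk$ such that
$$
\epsilon_a-v_a\,=\,\sum_{i=1}^m e_{ai}X_i\, ,\qquad e_{ai}\in\fm\, .
$$
Let $f\in R_\lambda$ with $\lambda\neq 0$, and choose $a$ with $\lambda_a\neq 0$. Since
$v_a(f)=0$, the identity \eqref{e-euler} becomes
$$
\lambda_af\,=\,\sum_{i=1}^m e_{ai}\,X_i(f)\, .
$$
So $f\in\fm^2$ whenever all the $X_i(f)$ lie in $\fm$. This means that the graded linear map
$$
d\,:\,\fm/\fm^2\,\longrightarrow\,\Gamma(\cA^*)/\fm\,\Gamma(\cA^*)
$$
is injective. In particular, $k=\dim\fm/\fm^2$ is at most $m$.

Choose homogeneous $y_1,\ldots,y_k\in\fm$, of degrees $\mu_j$, that give a basis of $\fm/\fm^2$.
Add $m-k$ of the $\theta_i$ to $dy_1,\ldots,dy_k$ so as to obtain a basis of
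$\Gamma(\cA^*)/\fm\,\Gamma(\cA^*)$. The determinant of these $m$ forms with respect to
$\theta_1,\ldots,\theta_m$ is a homogeneous element of $R$ outside $\fm$, so it is a nonzero
constant. The $m$ forms are therefore a frame of $T^*P$. By Lemma \ref{lem-nak} the $y_j$
generate $R$, so the $dy_j$ span every $S_z$. We conclude that
\begin{equation}\label{e-split}
\cS\,\cong\,\bigoplus_{j=1}^kL^{-\mu_j}\, ,\qquad \cA^*\,\cong\,\cS\oplus\cK^*\, .
\end{equation}

Take any $\omega\in H^0(M,\cA^*)$. For $v\in\fk$ and $X\in\cD$,
$$
d\omega(v,X)\,=\,v(\omega(X))-X(\omega(v))-\omega([v,X])\,=\,0\, ,
$$
because $\omega(X)\in R$, the function $\omega(v)$ is constant, and $[v,X]=0$. So $d\omega$ is a
section of
$$
\bigwedge\nolimits^2\cS\,\cong\,\bigoplus_{i<j}L^{-\mu_i-\mu_j}\, .
$$
This bundle has no nonzero section, since the $L^{\mu_j}$ are nontrivial and effective. Hence
$d\omega=0$, and $\omega=0$ by Lemma \ref{lem-closed}. We have shown that $H^0(M,\cA^*)=0$. As
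$\cK$ is trivial, \eqref{e-split} now forces $\cK=0$ and $k=m$.
\end{proof}

The following consequence will not be used later.

\begin{corollary}\label{cor-toric}
Under the hypotheses of Theorem \ref{thm-euler}, $M$ is a smooth complete toric variety.
\end{corollary}

\begin{proof}
The map $y=(y_1,\ldots,y_m):P\to\C^m$ is a local biholomorphism. The commuting vector fields
$y_j\,\partial/\partial y_j$ on $P$ are $\T$--invariant, so they are complete because $M$ is
compact. The flow of the $j$--th field at time $2\pi\sqrt{-1}$ is the identity near a zero of
$y_j$, and hence everywhere. So $(\C^*)^m$ acts on $P$, and $y$ is equivariant.

The dense open subset $y^{-1}((\C^*)^m)$ is connected, and all its orbits are open. It is thus a
single orbit, on which $y$ is injective. A local biholomorphism that is injective on a dense open
subset is injective. So $P$ is the complement of a union of coordinate subspaces in $\C^m$. The
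torus $\T$ acts freely on it as a subtorus of $(\C^*)^m$, with compact Hausdorff quotient $M$.
This quotient is a smooth complete toric variety.
\end{proof}

\section{Bundles of rank two}

In Propositions \ref{prop-two} and \ref{prop-ext} we assume that $M$ has no nontrivial finite
\'etale covering and that all bundles of rank two on $M$ are totally decomposable. Then
$H^1(M,\cO_M)=0$ by Corollary \ref{cor-h1}, so the Cox ring $R$ is defined.

\begin{proposition}\label{prop-two}
Suppose that some line bundle on $M$ has nonzero first cohomology. Then the ideal $\fm$, and
hence the algebra $R$, is generated by two homogeneous elements $s_1,s_2$ with no common zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-ext}, every line bundle $L$ with $H^1(M,L^*)\neq 0$ is nontrivial and
effective. Choose such an $L$ with $\ell(L)$ minimal, and let $A_i$ and $s_i$ be as in that lemma.
The sections $s_1,s_2$ give the exact Koszul sequence
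\begin{equation}\label{e-kos}
0\longrightarrow L^*\longrightarrow A_1^*\oplus A_2^*\longrightarrow\cO_M\longrightarrow 0\, .
\end{equation}

Let $A$ be a nontrivial effective line bundle. If $H^1(M,A\otimes L^*)$ were nonzero, then
$L\otimes A^*$ would be nontrivial and effective. By \eqref{e-ell} we would have
$\ell(L\otimes A^*)<\ell(L)$, contradicting the choice of $L$. So this cohomology group vanishes.
Tensoring \eqref{e-kos} with $A$, we find that $H^0(M,A)$ lies in the ideal $(s_1,s_2)$. Hence
$\fm=(s_1,s_2)$, and Lemma \ref{lem-nak} completes the proof.
\end{proof}

\begin{proposition}\label{prop-ext}
Let $0\to E'\to E\to E''\to 0$ be an exact sequence of vector bundles on $M$. If $E'$ and $E''$
are totally decomposable, then so is $E$.
\end{proposition}

\begin{proof}
If every line bundle has vanishing first cohomology, the sequence splits. Otherwise Proposition
\ref{prop-two} applies, and $R$ is noetherian. The exact sequence
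$0\to\Gamma(E')\to\Gamma(E)\to\Gamma(E'')$ shows that $\Gamma(E)$ is a finitely generated
$R$--module of rank at most ${\rm rank}(E)$.

Tensor \eqref{e-kos} with $E$ and apply $\Gamma$. Up to shifts of the grading, the result is the
Koszul complex
$$
0\longrightarrow\Gamma(E)\longrightarrow\Gamma(E)^{\oplus 2}\longrightarrow\Gamma(E)
$$
of $s_1,s_2$ on $\Gamma(E)$, and it is exact because $\Gamma$ is left exact. With $\cO_M$ in place
of $E$, this complex is a free resolution of $R/\fm=\C$. It follows that
${\rm Tor}_1^R(\Gamma(E),\C)=0$. A minimal system of homogeneous generators of $\Gamma(E)$
therefore has a module of relations $F$ with $F=\fm F$. By Lemma \ref{lem-nak}, $\Gamma(E)$ is
free on these generators. They define a homomorphism
$$
\psi\,:\,E_0\,\longrightarrow\, E\, ,
$$
where $E_0$ is totally decomposable and ${\rm rank}(E_0)\leq{\rm rank}(E)$. Every homomorphism
from a line bundle to $E$ factors through $\psi$.

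It remains to show that $\psi$ is surjective. Its image contains $E'$. Take $x\in M$, and let $N$
be a line bundle in a decomposition of $E''$. The extension restricted to $N$ has a class in
$H^1(M,E'\otimes N^*)$. By Lemma \ref{lem-ext}, each component of this class is killed by a
section of a line bundle that does not vanish at $x$. Let $u\in H^0(M,A)$ be the product of these
sections. Then $u:N\otimes A^*\to N\subset E''$ lifts to $E$. So the image of $\psi_x$ in $E''_x$
contains $N_x$. Thus $\psi$ is surjective, and hence it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm-sc}
Assume that $M$ has no nontrivial finite \'etale covering. If $TM$ and all bundles of rank two
on $M$ are totally decomposable, then $M\cong\CP^1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-ext} and \eqref{e-at}, the bundle $\cA$ is totally decomposable.
Theorem \ref{thm-euler} gives $\dim\fm/\fm^2=n+\rho$ and $H^0(M,\cA^*)=0$. The first equality
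shows that $\fm\neq 0$, so $\rho\geq 1$. The second then shows that \eqref{e-at} does not split.
As $TM$ is totally decomposable, some line bundle has nonzero first cohomology. Now Proposition
\ref{prop-two} gives $n+\rho\leq 2$. Hence $n=1$, and the genus of $M$ is zero because
$H^1(M,\cO_M)=0$.
\end{proof}

\begin{corollary}\label{cor-eff}
Assume that $n\geq 2$ and that $M$ has no nontrivial finite \'etale covering. Then there is an
indecomposable bundle $E$ on $M$ with $2\leq{\rm rank}(E)\leq n$ which either has rank two or is
a direct summand of $TM$. For every $j\geq 1$, the bundle $E^{\otimes j}$ has an indecomposable
direct summand of rank at least $j+1$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm-sc}, and the second from Proposition
\ref{prop-tensor}.
\end{proof}

\section{Indecomposable bundles of large rank}

We now drop the condition on the coverings of $M$. Let $Y\to M$ be a finite \'etale Galois
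covering with group $G$, and let $W$ be an irreducible $G$--module. Holomorphic functions on $Y$
are constant, so the endomorphism algebra of the associated bundle on $M$ is
${\rm End}(W)^G=\C$. This bundle is therefore indecomposable, and it has a flat connection with
finite monodromy.

We shall use the following theorem of Isaacs and Passman \cite{IP}. For every $d$ there is an
integer $g(d)$ such that a finite group whose irreducible complex representations have dimension
at most $d$ has an abelian subgroup of index at most $g(d)$.

\begin{lemma}\label{lem-cover}
Assume that every vector bundle on $M$ is virtually totally decomposable, and that the
irreducible representations of the finite quotients of $\pi_1(M)$ have dimension at most $d$.
Then $M$ has a finite \'etale covering $\widetilde M$ which has no nontrivial finite \'etale
covering, and on which every vector bundle is totally decomposable.
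\end{lemma}

\begin{proof}
Let $\varpi:Y\to M$ be a finite \'etale covering. A bundle $E$ on $Y$ is a direct summand of
$\varpi^*\varpi_*E$, so it is virtually totally decomposable. Corollary \ref{cor-h1} gives
$b_1(Y)=0$. Hence every subgroup of finite index in $\pi=\pi_1(M)$ has finite abelianization.

The finitely generated group $\pi$ has finitely many subgroups of index at most $g(d)$. Their
intersection $\pi'$ has finite index, and its image in every finite quotient of $\pi$ is abelian.
So every finite quotient of $\pi$ has order at most $[\pi:\pi']\cdot|\pi'/[\pi',\pi']|$. It
follows that $\pi$ has a smallest subgroup of finite index. The corresponding covering
$\widetilde M$ has the required properties.
\end{proof}

\begin{theorem}\label{thm-main}
If $M$ is not biholomorphic to $\CP^1$, then at least one of the following holds.
\begin{enumerate}
\item There are indecomposable bundles on $M$ of arbitrarily large rank that have a flat
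connection with finite monodromy.
\item There is a bundle $E$ on $M$ such that $E^{\otimes j}$ has an indecomposable direct
summand of rank at least $j+1$ for every $j\geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that both statements fail. By Proposition \ref{prop-tensor}, every bundle on $M$ is
virtually totally decomposable. So the hypotheses of Lemma \ref{lem-cover} hold for some $d$.
Theorem \ref{thm-sc} gives $\widetilde M\cong\CP^1$. By the Riemann--Hurwitz formula,
$M\cong\CP^1$.
\end{proof}

Together with Grothendieck's theorem \cite{Gr}, this gives the following.

\begin{corollary}\label{cor-main}
For a compact connected complex manifold $M$ of positive dimension, the following are
equivalent.
\begin{enumerate}
\item The indecomposable holomorphic vector bundles on $M$ have bounded rank.
\item Every holomorphic vector bundle on $M$ is a direct sum of line bundles.
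\item $M$ is biholomorphic to $\CP^1$.
\end{enumerate}
\end{corollary}

\section{Compact complex orbifolds}\label{sec-orb}

In this section $M$ is a compact connected complex orbifold of dimension $n\geq 1$. The local
groups act faithfully on the charts, and they may contain reflections. Bundles, \'etale coverings
and the fundamental group are taken in the orbifold sense \cite{ALR}.

An orbifold curve of genus $g$ with orbifold points of orders $m_1,\ldots,m_k$ has Euler
characteristic $\chi=2-2g-\sum_i(1-1/m_i)$. This is positive exactly when $g=0$ and either
$k\leq 2$ or the orders are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. These curves are the
domestic weighted projective lines of Geigle and Lenzing \cite{GL}, and the bound on the ranks of
their indecomposable bundles is known.

\begin{theorem}\label{thm-orb}
The indecomposable holomorphic vector bundles on the orbifold $M$ have bounded rank if and only
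if $n=1$ and $\chi(M)>0$.
\end{theorem}

\begin{proof}
Suppose that $n=1$ and $\chi(M)>0$. Then there is a finite \'etale covering $\varpi:Y\to M$ such
that $Y$ has genus zero and at most two orbifold points. All bundles on $Y$ are totally
decomposable \cite{GL}, \cite{MT}. An indecomposable bundle $E$ on $M$ is a direct summand of
$\varpi_*\varpi^*E$, and hence of the direct image of a line bundle. So its rank is at most the
degree of $\varpi$.

For the converse we check that the preceding arguments apply to orbifolds. Five points need
comment.

(i) The invariant local sections of a bundle form a coherent sheaf on the underlying compact
complex space, and taking invariants is exact. So cohomology is finite dimensional, extensions
are classified by $H^1$, and the Krull--Schmidt theorem holds.

(ii) Integral homology and cohomology are those of the classifying space of $M$. This space is
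the homotopy quotient of the compact manifold of unitary frames by ${\rm U}(n)$. So these groups,
and $\pi_1(M)$, are finitely generated. The exponential sequence, de Rham's theorem and the
monodromy description of flat bundles are available as before.

(iii) In the proof of Lemma \ref{lem-bound}, the coordinates are chosen in an orbifold chart.
The image of $V$ in $M$ is open, so the compactness argument is unchanged.

(iv) Calculus on $P$ is needed only for Theorem \ref{thm-euler}, where $\cA$ is totally
decomposable. The local groups act faithfully on the fibers of $TM$, hence on those of $\cA$, and
hence on those of $\bigoplus_aL_a$. So in this situation $P$ is a manifold.

(v) In Lemma \ref{lem-forms}, let $B$ be an algebraic reduction of the underlying complex space.
Cover $M$ by finitely many charts. For $Y$ take the disjoint union of resolutions of the graphs
of the induced meromorphic maps from these charts to $B$. Then $\varphi:Y\to B$ is surjective,
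and it is generically a submersion on each component. These are the only properties of $\varphi$
used in the proof.

Now assume that the ranks are bounded. Proposition \ref{prop-tensor} and Lemma \ref{lem-cover}
give a covering $\widetilde M$, and the proof of Theorem \ref{thm-sc}, applied to $\widetilde M$,
shows that $n=1$. An orbifold curve with $\chi\leq 0$ is finitely covered by a Riemann surface of
positive genus, so it has finite \'etale coverings of arbitrarily large degree. The existence of
$\widetilde M$ excludes this. Therefore $\chi(M)>0$.
\end{proof}

\end{document}
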